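\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A two-point maximum principle]{A two-point maximum principle for parabolic constructions of asymptotically flat 3-metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending Bartnik's parabolic method, C.-Y. Lin constructed asymptotically flat 3-metrics of prescribed scalar curvature that are foliated by conformally round spheres. We give a short proof of this theorem from the maximum principle and linear Schauder theory. A single two-point estimate on the sphere replaces both the De Giorgi--Nash estimate and the integral estimates for the barriers, and two of the hypotheses on the foliation become unnecessary. The same estimate gives the companion results on minimal boundaries and on foliations by the Ricci flow.
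\end{abstract}

\maketitle

\section{Introduction}

For a time-symmetric slice $(N,\bar g)$ of a space-time, the Einstein constraint equations reduce to $\bar R=16\pi T_{00}$, where $\bar R$ is the scalar curvature of $\bar g$. To construct such initial data is therefore to prescribe scalar curvature. Bartnik \cite{Bar93} found that if $N$ is foliated by round spheres, this problem is a parabolic equation for the lapse, with the radius as time. The initial lapse can be chosen, so the method prescribes the mean curvature of the inner boundary as well as its metric.

Shi and Tam \cite{ST02} carried out the construction on the parallel surfaces of a convex body, and Smith and Weinstein \cite{SW04} on quasi-convex foliations. Smith \cite{Smi09} obtained horizons of prescribed geometry. Eichmair, Miao and Wang \cite{EMW} treated general mean convex foliations of positive scalar curvature over a finite interval. Lin \cite{Lin} considered conformally round leaves and leaves evolving by the Ricci flow; see also \cite{LS}. Recently Wang and Wei \cite{WW} proved smoothing estimates for the model equation $u_t=u^2\Delta u$ by Moser iteration.

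Lin's proof follows Bartnik's. Solutions of ordinary differential equations bound the lapse $u$. The H\"older estimate of De Giorgi--Nash type \cite[Theorem V.1.1]{LSU}, together with short-time existence and continuation, gives a global solution. The decay $u=1+O(1/t)$ is then extracted from the barriers by a careful integral estimate \cite[Lemma 8]{Lin}, which calls for two extra hypotheses.

In this paper we keep the barriers, but ask of them only the immediate bound $u=1+O((1+\ln t)/t)$. The rest comes from Lemma \ref{lem:two}, an elementary H\"older estimate for $v_s=a\Delta v+F$ on the 2-sphere. It needs no regularity of $a$, so Picard iteration converges on the whole time interval at once. It also depends neither on the length of that interval nor on $\sup|v|$, so it bounds the oscillation of $t(u-1)$ on each leaf. Integrating the equation over the leaves then bounds the mean of $t(u-1)$ and shows that the mass converges.

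The technique behind the lemma is well known. It is the doubling of variables of Kruzhkov \cite{Kru} and Ishii and Lions \cite{IL}, which corresponds to coupling by reflection \cite{LR}; see Porretta and Priola \cite{PP} for H\"older and oscillation estimates obtained in this way. The passage from regularity in space to regularity in time follows \cite{Kru,Gil}. What we exploit is that, for a scalar coefficient $a$ in two dimensions, the technique works however large the oscillation of $a$ may be.

Let $(\Sigma,\sigma)$ be the unit sphere in $\mathbb R^3$, with connection $\nabla$ and Laplacian $\Delta$. Let $N=[1,\infty)\times\Sigma$ and $\Sigma_t=\{t\}\times\Sigma$. Throughout,
\[
s=\ln t,\qquad \xi_s=t\,\partial_t\xi,\qquad \xi_*=\min_\Sigma\xi,\qquad \xi^*=\max_\Sigma\xi .
\]
Fix $0<\alpha<1$. We use Bartnik's dilation invariant H\"older norms. Thus $\|\xi\|_{\alpha,I}$ is the $C^\alpha$ norm on $\{t\in I\}$ for the parabolic distance $|x-y|+|s-s'|^{1/2}$, and $\|\xi\|_{k+\alpha,I}=\sum_{i+2j\le k}\|\nabla^i\partial_s^j\xi\|_{\alpha,I}$. A function belongs to $C^{k+\alpha}(N)$ if this norm is finite for every compact $I$.

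Given $f$ with $1+f_s>0$, let $R_f=2e^{-2f}(1-\Delta f)$ be the scalar curvature of $e^{2f}\sigma$. The metric
\[
\bar g=u^2dt^2+t^2e^{2f}\sigma
\]
has scalar curvature $\bar R$ exactly when
\begin{equation}\label{eq:u}
u_s=\gamma u^2\Delta u+\tfrac12(Au-Bu^3),
\end{equation}
where
\[
\gamma=\frac{e^{-2f}}{2(1+f_s)},\qquad A=1+3f_s+\frac{2f_{ss}}{1+f_s},\qquad B=\frac{R_f-t^2\bar R}{2(1+f_s)} .
\]
Set
\[
E(s)=\exp\int_0^sA^*\,ds',\qquad K=\sup_{s\ge0}\Big\{-\int_0^sB_*E\,ds'\Big\}\ge0 .
\]
The main theorem is the following, where $1/\sqrt0=\infty$.

\begin{thm}\label{thm:1}
Let $\bar R\in C^\alpha(N)$ and $f,f_s\in C^{2+\alpha}(N)$, with $1+f_s>0$. Suppose that $\int_1^\infty t^2|\bar R|^*dt<\infty$ and that, for all $t\ge2$ and $I_t=[t/2,2t]$,
\begin{equation}\label{eq:decay}
\|t^2\bar R\|_{\alpha,I_t}+\|f_s\|_{2+\alpha,I_t}+\|1-e^{-2f}\|_{2+\alpha,I_t}\le C/t .
\end{equation}
Then $K<\infty$, and for each $\varphi\in C^{2,\alpha}(\Sigma)$ with $0<\varphi<1/\sqrt K$, equation \eqref{eq:u} has a unique positive solution $u\in C^{2+\alpha}(N)$ equal to $\varphi$ at $t=1$. The curvature of $\bar g$ is H\"older continuous, and in the Cartesian coordinates $tx\in\mathbb R^3$,
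\begin{equation}\label{eq:AF}
|\bar g_{ij}-\delta_{ij}|+t|\partial_k\bar g_{ij}|\le C/t,\qquad |\overline{Rm}|\le C/t^3 .
\end{equation}
The ADM mass exists and is finite. If also $\int_1^\infty|R_f-2|^*dt<\infty$, then
\begin{equation}\label{eq:mass}
m_{ADM}=\frac1{4\pi}\lim_{t\to\infty}\oint_{\Sigma_t}\frac t2(1-u^{-2})\,d\sigma .
\end{equation}
\end{thm}

This contains \cite[Theorem 1]{Lin}, which assumes all of the above and, in addition, $f\in C^{4+\alpha}(N)$, $(t\partial_tf)^*\in L^1$, and an $L^1$ condition on $\partial_t\ln(1/t+\partial_tf)$. Our $K$ is the constant of \cite[Theorem 7]{Lin}, written in the variable $s$. (In Theorem 1 there, the variable of integration is twice misprinted as $t$.)

The companion results \cite[Theorems 2--4]{Lin} follow by the same method. They are not used in the proof of Theorem \ref{thm:1}.

\begin{thm}\label{thm:2}
Let $\bar R\in C^\alpha(N)$ and $f,f_s\in C^{2+\alpha}(N)$, with $1+f_s>0$ and $t^2\bar R<R_f$. Then \eqref{eq:u} has a positive solution $u\in C^{2+\alpha}((1,\infty)\times\Sigma)$ for which $\bar g$ has bounded curvature on $\{1<t\le2\}$. The boundary is totally geodesic, in the sense that the second fundamental form of $\Sigma_t$ tends to zero as $t\downarrow1$. If $0<\eta<1$ and $1-\eta<B|_{t=1}<(1-\eta)^{-1}$, then for $t$ close to $1$,
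\[
1-\eta<\frac t{t-1}\,u^{-2}<(1-\eta)^{-1}.
\]
\end{thm}

In \cite{Lin} the last hypothesis is placed on $R_f-\bar R$ instead of $B$. The example $f=0$, $\bar R=t^{-2}$, $u^{-2}=(t-1)/(2t)$ shows that $B$ is the correct normalization.

Next let $g(t)$, $t\ge1$, be Hamilton's modified Ricci flow of a smooth metric of area $4\pi$ on the sphere. Thus $\partial_tg=2M$, where $M$ is the trace-free Hessian of a solution $\mathcal F$ of $\Delta_g\mathcal F=R-2$, and $R$ is the scalar curvature of $g(t)$. For $\bar g=u^2dt^2+t^2g(t)$ the equation is \eqref{eq:u} with $\Delta_{g(t)}$ in place of $\Delta$ and
\begin{equation}\label{eq:RF}
\gamma=\tfrac12,\qquad A=1+\tfrac12t^2|M|^2,\qquad B=\tfrac12(R-t^2\bar R).
\end{equation}

\begin{thm}\label{thm:3}
Theorems \ref{thm:1} and \ref{thm:2}, including \eqref{eq:mass}, hold for $\bar g=u^2dt^2+t^2g(t)$, with the coefficients \eqref{eq:RF}, with $R$ in place of $R_f$, and with the conditions on $f$ omitted.
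\end{thm}

Section 2 derives the equation and expands its coefficients. Section 3 proves the two-point estimate and Theorem \ref{thm:1}, and then Theorem \ref{thm:2}. Section 4 treats the Ricci flow.

\section{Curvature calculations}

Let $\bar g=u^2dt^2+h(t)$ and $\nu=u^{-1}\partial_t$. The leaves have shape operator $S=(2u)^{-1}h^{-1}\partial_th$ and mean curvature $H=\operatorname{tr}S$. The Gauss, Codazzi and Riccati equations give all six components of the curvature:
\begin{equation}\label{eq:curv}
\begin{gathered}
\overline{\sec}(T\Sigma_t)=\tfrac12R_h-\det S,\qquad
\overline{Rc}(\nu,\cdot)|_{T\Sigma_t}=\operatorname{div}_hS-dH,\\
\overline{Rm}(\cdot,\nu)\nu=-u^{-1}\partial_tS-S^2-u^{-1}\operatorname{Hess}_hu .
\end{gathered}
\end{equation}
The right sides are polynomials in $u^{-1}$, $u^{-1}\nabla u$, $u^{-1}\nabla^2u$ and $u^{-3}u_s$. Taking traces,
\begin{equation}\label{eq:scal}
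\bar R=R_h-2u^{-1}\partial_tH-2u^{-1}\Delta_hu-H^2-|S|^2 .
\end{equation}

For $h=t^2e^{2f}\sigma$ we have $S=(\kappa/t)\,\mathrm{Id}$ with $\kappa=(1+f_s)/u$, and \eqref{eq:scal} becomes \eqref{eq:u}. In an orthonormal frame, the three expressions in \eqref{eq:curv} are $t^{-2}$ times
\begin{equation}\label{eq:comp}
\tfrac12R_f-\kappa^2,\qquad -e^{-f}\nabla\kappa,\qquad
\Big(\frac{\kappa-\kappa_s}u-\kappa^2\Big)\mathrm{Id}-\frac1u\operatorname{Hess}_{e^{2f}\sigma}u .
\end{equation}
They are H\"older continuous when $u,f,f_s\in C^{2+\alpha}$. In Cartesian coordinates,
\begin{equation}\label{eq:cart}
\bar g_{ij}=e^{2f}\delta_{ij}+(u^2-e^{2f})x_ix_j ,\qquad x\in\Sigma.
\end{equation}
The ADM mass is by definition the limit of the flux
\begin{equation}\label{eq:flux}
\frac1{16\pi}\oint_{\Sigma_t}(\partial_j\bar g_{ij}-\partial_i\bar g_{jj})x_i\,t^2d\sigma
=\frac1{8\pi}\oint_{\Sigma_t}t\big(u^2-e^{2f}-2e^{2f}f_s\big)\,d\sigma .
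\end{equation}

Now assume \eqref{eq:decay}. Then $\|f\|_{2+\alpha,I_t}\le C/t$. The functions $1+f_s$ and $\gamma$ are positive and have positive uniform limits, so they are bounded away from zero. Hence
\begin{equation}\label{eq:coef}
\|2\gamma-1\|_{\alpha,I_t}+\|A-1\|_{\alpha,I_t}+\|B-1\|_{\alpha,I_t}\le C/t .
\end{equation}
Up to errors $O(t^{-2})$, we have $A=1+3f_s+2f_{ss}$ and $B=1-2f-\Delta f-f_s-\frac12t^2\bar R$. Therefore
\begin{equation}\label{eq:AB}
\tfrac t2(A-B)=(tf)_{ss}+\tfrac12\Delta(tf)+\tfrac14t^3\bar R+O(1/t).
\end{equation}

\section{Existence}

Besides the weak maximum principle, we use one result of linear theory \cite[Theorem IV.5.1]{LSU}, in its standard form on a closed manifold. Let $Q=[s_0,s_1]\times\Sigma$ and $0<\beta<1$. Let $a,F\in C^\beta(Q)$ with $a\ge\Lambda^{-1}>0$, and let $\psi\in C^{2,\beta}(\Sigma)$. Then the problem $v_s=a\Delta v+F$, $v(s_0,\cdot)=\psi$ has a unique solution $v\in C^{2+\beta}(Q)$, and
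\begin{equation}\label{eq:S1}
\|v\|_{C^{2+\beta}(Q)}\le C\big(\|F\|_{C^\beta(Q)}+\|\psi\|_{C^{2,\beta}}\big).
\end{equation}
Here $C$ depends only on $\beta$, $\Lambda$, $s_1-s_0$ and a bound for $\|a\|_{C^\beta(Q)}$. If $Q$ has length $2$ and $Q'$ is its later half, multiplying $v$ by a cutoff in $s$ gives
\begin{equation}\label{eq:S2}
\|v\|_{C^{2+\beta}(Q')}\le C\big(\|F\|_{C^\beta(Q)}+\|v\|_{C^\beta(Q)}\big).
\end{equation}

\begin{lem}\label{lem:two}
Let $v\in C^{2+\alpha}(Q)$ and $\mu>0$ satisfy
\[
|v_s-a\Delta v|\le\mu,\qquad |\nabla v(s_0,\cdot)|\le\mu,
\]
where $a$ is any function with $\Lambda^{-1}\le a\le\Lambda$. If $0<\theta\le1/(4\Lambda^2)$, then
\[
|v(s,x)-v(s',y)|\le C(\Lambda,\theta)\,\mu\,\big(|x-y|^{2\theta}+|s-s'|^\theta\big)
\qquad\text{for }|s-s'|\le2 .
\]
\end{lem}

\begin{proof}
Put $\rho(x,y)=1-x\cdot y=\frac12|x-y|^2$ and $L=3\Lambda\mu/\theta$. We claim that
\[
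Z(s,x,y)=v(s,x)-v(s,y)-L\rho^\theta\le0 .
\]
This holds at $s=s_0$, since $\operatorname{dist}(x,y)\le\pi\rho^\theta$ and $L\ge\pi\mu$. If it fails, $Z$ has a positive maximum at a point with $s>s_0$ and $x\ne y$. There, write
\[
p=\sqrt{a(s,x)},\qquad q=\sqrt{a(s,y)},\qquad c=x\cdot y=\cos\vartheta .
\]
We move $x$ and $y$ along geodesics, with speeds $p$ and $q$ and parameter $r$, in two ways. Dots denote derivatives at $r=0$.

First move them in opposite directions along a great circle containing both. Then $\rho=1-\cos(\vartheta+(p+q)r)$, so $\ddot\rho=(p+q)^2c$ and $\dot\rho^2=(p+q)^2(1+c)\rho$. Hence
\[
(\rho^\theta)^{\cdot\cdot}=\theta\rho^{\theta-1}(p+q)^2\big(\theta(1+c)-1\big)\le\theta\rho^{\theta-1}(2\theta-1)(p+q)^2 .
\]
Next move both toward the same pole of that circle. Then $\rho=1-c\cos pr\cos qr-\sin pr\sin qr$, so $\dot\rho=0$ and
\[
(\rho^\theta)^{\cdot\cdot}=\theta\rho^{\theta-1}\big(c(p^2+q^2)-2pq\big)\le\theta\rho^{\theta-1}(p-q)^2 .
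\]
The two directions are orthogonal at $x$ and at $y$. Adding the two inequalities $\ddot Z\le0$, and using $\rho^{\theta-1}\ge\frac12$, we get
\[
p^2\Delta v(s,x)-q^2\Delta v(s,y)\le L\theta\rho^{\theta-1}\big(2\theta(p+q)^2-4pq\big)\le-L\theta/\Lambda=-3\mu .
\]
Thus $0\le Z_s\le2\mu-3\mu$, a contradiction. This proves the estimate in space.

For the estimate in time, fix $(s',y)$ and $0<\epsilon\le2$. Since $\rho^\theta\le\epsilon^\theta+\epsilon^{\theta-1}\rho$ and $\Delta_x\rho\le2$, the maximum principle gives, for $s\ge s'$,
\[
|v(s,x)-v(s',y)|\le L\epsilon^\theta+L\epsilon^{\theta-1}\rho(x,y)+(2\Lambda L\epsilon^{\theta-1}+\mu)(s-s').
\]
Now take $x=y$ and $s=s'+\epsilon$.
\end{proof}

Whenever we apply the lemma, we choose $\theta$ so small that $\beta:=2\theta\le\alpha$.

\begin{prop}\label{prop:ex}
Let $\gamma,A,B\in C^\alpha(Q)$ with $\gamma>0$, and let $0<\varphi\in C^{2,\alpha}(\Sigma)$. Suppose that positive $C^1$ functions $w_\pm(s)$ satisfy
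\[
w_-'\le B-Aw_-,\qquad w_+'\ge B-Aw_+,\qquad w_-(s_0)\le\varphi^{-2}\le w_+(s_0).
\]
Then \eqref{eq:u} has a unique positive solution $u\in C^{2+\alpha}(Q)$ with $u(s_0,\cdot)=\varphi$, and $w_-\le u^{-2}\le w_+$.
\end{prop}

\begin{proof}
Let $J\subset(0,\infty)$ be a compact interval containing the values of $w_\pm^{-1/2}$, and let $\chi:\mathbb R\to J$ be the nearest point map. The functions
\[
a(v)=\gamma\chi(v)^2,\qquad G(v)=\tfrac12\big(A\chi(v)-B\chi(v)^3\big)
\]
are bounded and Lipschitz in $v$, and $a$ is bounded away from zero. Starting from $u_0=\varphi$, solve the linear problems
\[
\partial_su_{n+1}=a(u_n)\Delta u_{n+1}+G(u_n),\qquad u_{n+1}(s_0,\cdot)=\varphi .
\]
Lemma \ref{lem:two} bounds $u_n$ in $C^\beta(Q)$ independently of $n$. By \eqref{eq:S1}, the $u_n$ are then bounded in $C^{2+\beta}\subset C^\alpha$, and by \eqref{eq:S1} again, in $C^{2+\alpha}$. Subtracting consecutive equations therefore gives
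\[
\big|(\partial_s-a(u_n)\Delta)(u_{n+1}-u_n)\big|\le C|u_n-u_{n-1}| .
\]
By the maximum principle, $D_n=|u_{n+1}-u_n|^*$ satisfies $D_n(s)\le C\int_{s_0}^sD_{n-1}$. So $D_n\le C^{n+1}(s-s_0)^n/n!$, and $u_n$ converges uniformly on $Q$. By the Arzel\`a--Ascoli theorem, the limit $u$ lies in $C^{2+\alpha}(Q)$ and solves $u_s=a(u)\Delta u+G(u)$.

The function $U=w_-^{-1/2}$ is constant in space and satisfies $U'\ge G(U)$. Hence $(\partial_s-a(u)\Delta)(u-U)\le C|u-U|$, and $u\le U$ by the maximum principle. Likewise $u\ge w_+^{-1/2}$. Thus $\chi(u)=u$, and $u$ solves \eqref{eq:u}. Finally, for two positive solutions with the same initial value, the subtraction above gives $D\le C\int_{s_0}^sD$ for $D$ the maximum of their distance, so they agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
\emph{Step 1: existence.} By \eqref{eq:coef}, $B_*>0$ for large $s$, so $K<\infty$. Define $w_\pm$ by
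\begin{equation}\label{eq:ode}
w_-'=B_*-A^*w_-,\qquad w_+'=B^*-A_*w_+,
\end{equation}
with $w_-(0)=\min\varphi^{-2}$ and $w_+(0)=\max\varphi^{-2}$. Then
\[
Ew_-=w_-(0)+\int_0^sB_*E\,ds'\ge w_-(0)-K>0 .
\]
Also $w_+\ge w_-$, because $(w_+-w_-)'\ge-A_*(w_+-w_-)$. Proposition \ref{prop:ex} now gives a unique positive solution on every $[0,s_1]\times\Sigma$, and hence on $N$.

By \eqref{eq:coef}, $E$ is comparable to $t=e^s$, and $(E(w_--1))'=E(B_*-A^*)$ is bounded. So $|w_--1|\le C(1+s)/t$. The same argument applies to $w_+$. Thus $u$ and $u^{-1}$ are bounded, and
\begin{equation}\label{eq:crude}
z:=t(u-1)\quad\text{satisfies}\quad|z|\le C(1+s).
\end{equation}

\emph{Step 2: the oscillation of $z$.} Equation \eqref{eq:u} reads $z_s=a\Delta z+F$, where $a=\gamma u^2$ and
\begin{equation}\label{eq:F}
F=\frac t2(A-1)u-\frac t2(B-1)u^3-\frac{z^2}{2t}(u+2).
\end{equation}
By \eqref{eq:coef} and \eqref{eq:crude}, $a$, $a^{-1}$ and $F$ are bounded on $N$. Lemma \ref{lem:two} therefore bounds the $C^\beta$ seminorm of $z$ uniformly on all slabs $Q=[s_0,s_0+2]\times\Sigma$.

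Together with \eqref{eq:crude}, this bounds $z/\sqrt t$ and $u=1+z/t$ in $C^\beta(Q)$. By \eqref{eq:coef}, $a$ and $F$ are then uniformly bounded in $C^\beta(Q)$. Applying \eqref{eq:S2} to $z$ minus its value at one point of $Q$, we obtain
\begin{equation}\label{eq:der}
|z_s|+|\nabla z|+|\nabla^2z|\le C
\end{equation}
for $s\ge1$. By compactness it also holds for $0\le s\le1$.

\emph{Step 3: the mean of $z$.} By \eqref{eq:coef} and \eqref{eq:crude}--\eqref{eq:der},
\[
z_s=\tfrac12\Delta z+\tfrac t2(A-B)+O\big((1+s)^2e^{-s}\big).
\]
Insert \eqref{eq:AB} and integrate over $\Sigma$. The Laplacians drop out, leaving
\[
\frac d{ds}\oint\big(z-(tf)_s\big)\,d\sigma=\frac14\oint t^3\bar R\,d\sigma+O\big((1+s)^2e^{-s}\big).
\]
The right side is integrable in $s$, since $t^3ds=t^2dt$. Hence
\begin{equation}\label{eq:m}
m=\frac1{4\pi}\lim_{s\to\infty}\oint\big(z-(tf)_s\big)\,d\sigma
\end{equation}
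exists and is finite. As $(tf)_s$ is bounded, so is the mean of $z$. By \eqref{eq:der}, $z$ itself is bounded.

\emph{Step 4: asymptotic flatness and mass.} We now know that $u-1$, $u_s$, $\nabla u$ and $\nabla^2u$ are $O(1/t)$. By \eqref{eq:decay}, so are $\kappa-1$, $\kappa_s$, $\nabla\kappa$ and $R_f-2$. Substituting in \eqref{eq:comp} and \eqref{eq:cart} gives \eqref{eq:AF}. The integrand on the right of \eqref{eq:flux} is $2(z-(tf)_s)+O(1/t)$, so $m_{ADM}=m$.

Since $\frac t2(1-u^{-2})=z+O(1/t)$, formula \eqref{eq:mass} follows from \eqref{eq:m} once we show that $\phi(s)=\oint tf\,d\sigma$ satisfies $\phi'\to0$. Integrating $R_f-2=-4f-2\Delta f+O(t^{-2})$ over $\Sigma$ gives
\[
|\phi|\le\pi t|R_f-2|^*+C/t .
\]
So $\int_0^\infty|\phi|\,ds<\infty$ under the last hypothesis of the theorem. Also $\phi''$ is bounded, by \eqref{eq:decay}. Taylor's formula gives, for each $\epsilon>0$ and $s\ge\epsilon$,
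\[
\epsilon^2|\phi'(s)|\le\int_{s-\epsilon}^{s+\epsilon}|\phi|\,ds'+C\epsilon^3 .
\]
Let $s\to\infty$ and then $\epsilon\to0$.
\end{proof}

For a minimal boundary we use the same rescaling as \cite{Lin}.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Put $\tau=\ln(t-1)$ and $v=u\sqrt{(t-1)/t}$. Then \eqref{eq:u} becomes
\[
v_\tau=\gamma v^2\Delta v+\tfrac12(\tilde Av-Bv^3),\qquad \tilde A=1+\tfrac{t-1}t(A-1),
\]
which has the same form. Since $B>0$, solutions of \eqref{eq:ode}, with $\tilde A$ in place of $A$, stay positive. So Proposition \ref{prop:ex} gives a solution $v_n$ on $\{\tau\ge-n\}$ with the constant initial value $v_n^{-2}=\min B|_{t=1}$.

Take any $\eta$ as in the statement; one exists because $B>0$. Choose constants $w_\pm\in(1-\eta,(1-\eta)^{-1})$ with $w_-<B|_{t=1}<w_+$. Since $\tilde A=1$ at $t=1$, they satisfy the differential inequalities of Proposition \ref{prop:ex} on some interval $1<t\le t_0$. There $w_-\le v_n^{-2}\le w_+$ for all large $n$. Using \eqref{eq:ode} beyond $t_0$, we get positive upper and lower bounds for $v_n$ on each region $\{\tau\le T\}$, independent of $n$.

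On such a region the coefficients are bounded in $C^\alpha$ with respect to $\tau$, because $ds/d\tau\le1$. Apply Lemma \ref{lem:two}, and then \eqref{eq:S2} with the exponents $\beta$ and $\alpha$ in turn. This bounds $v_n$ in $C^{2+\alpha}$ uniformly on unit slabs in $\{2-n\le\tau\le T\}$. A subsequence converges to a solution $v$ on $\mathbb R\times\Sigma$ with the same bounds.

In particular $w_-\le v^{-2}\le w_+$ for $t\le t_0$, which is the asserted estimate. For $t\le2$ we have $u^{-2}=O(t-1)$, while $u^{-1}\nabla u$, $u^{-1}\nabla^2u$ and $(t-1)u^{-1}u_s$ are bounded. Hence $S\to0$ as $t\downarrow1$, and the curvatures \eqref{eq:curv} are bounded.
\end{proof}

\section{Under Ricci flow foliation}

By Hamilton \cite{Ham88} and Chow \cite{Cho91}, the normalized Ricci flow of a smooth metric on the 2-sphere exists for all time, preserves the conformal class, and converges exponentially in every $C^k$ to a round metric. The modified flow is its pull-back by the flow of the gradient of $\mathcal F$, which also decays exponentially. Identifying the limit of $g(t)$ with $\sigma$, we may thus write
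\[
g(t)=\Phi_t^*(e^{2\omega}\sigma).
\]
Here the $\Phi_t$ are diffeomorphisms, and $\omega$, $\Phi_t-\mathrm{id}$, $M$ and $R-2$ decay exponentially in $t$ with all derivatives. For $h=t^2g(t)$ we have $S=u^{-1}(t^{-1}\mathrm{Id}+M)$, and \eqref{eq:scal} gives the coefficients \eqref{eq:RF}.

\begin{proof}[Proof of Theorem \ref{thm:3}]
The maximum principle and the estimates \eqref{eq:S1} and \eqref{eq:S2} hold for $\Delta_{g(t)}$ with uniform constants. We check that Lemma \ref{lem:two} does too, with a smaller $\theta$ and with either $s$ or $\tau$ as time.

Let $\rho_t(x,y)=\rho(\Phi_tx,\Phi_ty)$. The vector field generating $\Phi_t$ has exponentially small Lipschitz constant, so $|\partial_t\rho_t|\le Ce^{-ct}\rho_t$ for some $c>0$. Thus
\[
\tilde\rho=\rho_t\exp\int_1^tCe^{-cr}dr
\]
is nondecreasing in $t$ and uniformly comparable to $\rho$. Use $\tilde\rho$ in the definition of $Z$, and enlarge $L$ by a fixed factor. At a positive maximum we still have $v_s(s,x)-v_s(s,y)\ge0$. The calculation in space is the same one, made at the points $\Phi_tx$ and $\Phi_ty$ with $ae^{-2\omega}$ in place of $a$. The estimate in time needs only an upper bound for $\Delta_{g(t)}\rho(\cdot,y)$. So the lemma holds, and with it Proposition \ref{prop:ex} and the proof of Theorem \ref{thm:2}.

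Under the hypotheses of Theorem \ref{thm:1} on $\bar R$, the coefficients \eqref{eq:RF} satisfy \eqref{eq:coef}, and they satisfy \eqref{eq:AB} with $f=0$. Steps 1 and 2 are therefore unchanged. By \eqref{eq:der}, $\Delta_{g(t)}z-\Delta z$ is exponentially small in $t$, so Step 3 holds with $f=0$. Finally, the metric, its first derivatives, the curvatures \eqref{eq:curv} and the ADM flux differ from those of $u^2dt^2+t^2\sigma$ by exponentially small terms. Step 4 with $f=0$ gives \eqref{eq:AF} and \eqref{eq:mass}.
\end{proof}

\end{document}
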